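\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\title{Sharp Stability and Non-Uniqueness for a Nonlinearity in a Parabolic Equation from Partial Boundary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the reaction term $F$ of a semilinear parabolic equation from the flux generated by one Dirichlet input $\varphi(t)g(x)$. Choy, Deng, Jin and Kian recently obtained H\"older stability with exponent $(d+2)^{-N-1}$ when the flux is measured near a maximum point of $g$ and the two candidate nonlinearities cross at most $N$ times. We remove the restriction on the crossings, under a mild condition on the way the input is switched on. The flux at a single maximum point of $g$ then determines $F$. For $\cC^k$ nonlinearities the optimal H\"older exponent below the top level of the input is $k/(k+1)$ in every dimension, and the square of this exponent is valid on the closed range. The location of the measurement is essential: if it stays away from the maximum points of $g$, uniqueness fails for some smooth, arbitrarily small perturbations of the heat operator.
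\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq1$, be a bounded connected open set of class $\cC^{2+\alpha}$, $0<\alpha<1$, and let
\[
Pu=\partial_tu-\nabla\cdot(A\nabla u)+B\cdot\nabla u .
\]
The entries of $A=(a_{ij})$ and $B$ belong to $\cC^{1+\alpha}(\overline\Omega\times[0,T])$, and $A$ is symmetric and uniformly positive definite. We consider the problem
\begin{equation}\label{IBVP}
\left\{\begin{aligned}
Pu+F(u)&=0,&&\text{in }\Omega\times(0,T),\\
u&=\varphi(t)g(x),&&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)&=0,&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
The unknown is the function $F$, which represents a reaction rate or a cooling law. The datum is the flux $\partial_{\nu_A}u=A\nabla u\cdot\nu$, where $\nu$ is the outer unit normal, recorded on a part $S$ of $\partial\Omega$ during a single experiment.

This problem goes back to DuChateau and Rundell \cite{DR}, who proved uniqueness by monotonicity arguments; see also \cite{CZ}. Pilant and Rundell \cite{PR,PR2} obtained small-time existence and uniqueness for Lipschitz nonlinearities, and a fixed point scheme in one dimension. Carleman estimates were used by Klibanov \cite{Kl} and by Egger, Engl and Klibanov \cite{EEK}. The latter work gives one-dimensional H\"older stability under an a priori condition on the solutions. With infinitely many inputs, much more general nonlinearities can be found by the linearization method of Isakov \cite{Is}.

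In several dimensions, stability from one input was proved by Choulli, Ouhabaz and Yamamoto \cite{COY} for constant coefficients and data on the whole boundary, under additional assumptions on the nonlinearities. The closest work to ours is that of Choy, Deng, Jin and Kian \cite{CDJK}, which allows variable coefficients and any open set $S$; an elliptic counterpart is \cite{KLWZ}. The results of \cite{CDJK} require that the difference $F_1-F_2$ of two candidates change sign only finitely many times. If there are $N$ sign changes and $S$ contains a maximum point of $g$, the H\"older exponent obtained there is $(d+2)^{-N-1}$ for $\cC^1$ nonlinearities and $(2/(d+3))^{N+1}$ for $\cC^2$ nonlinearities. The number $N$ is a property of a pair, and it is unbounded on every $\cC^k$ ball.

Our aim is to decide whether the sign condition is needed and to find the correct exponent. The answer depends on $S$. If $\overline S$ contains a maximum point of $g$ and the input starts in a regular way, then no sign condition is needed, and the exponent depends on neither $N$ nor $d$. If $\overline S$ contains no such point, then uniqueness can fail, even for smooth data.

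Section \ref{sec:main} contains the statements. In Section \ref{sec:prelim} we derive local estimates at the measurement point. Uniqueness and stability are proved in Section \ref{sec:stab}, and the counterexamples are constructed in Section \ref{sec:counter}.

\section{Main results and discussions}\label{sec:main}

We use the usual parabolic spaces $\cC^{j+\alpha,(j+\alpha)/2}$ and $W^{2,1}_p$. We assume that $g\in\cC^{2+\alpha}(\partial\Omega)$ is nonnegative, and put
\[
R=\max_{\partial\Omega}g>0,\qquad \Gamma_R=\{x\in\partial\Omega:\ g(x)=R\}.
\]
As in \cite{CDJK}, $\varphi\in\cC^\infty([0,T])$ satisfies, for some $0\leq T_1<T_2\leq T$,
\[
\varphi=0\ \text{ on }[0,T_1],\qquad \varphi'>0\ \text{ on }(T_1,T_2),\qquad \varphi=1\ \text{ on }[T_2,T],
\]
and the compatibility condition $\varphi'(0)=0$ holds. The nonlinearities satisfy
\begin{equation}\label{F}
F\in\cC^1(\R),\qquad F(0)=0,\qquad F'\geq0 .
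\end{equation}
Then \eqref{IBVP} has a unique solution in $\cC^{2+\alpha,1+\alpha/2}(\overline\Omega\times[0,T])$ \cite[Chapter V]{LSU}. We write $u_j$ for the solution with $F=F_j$. For an integer $k\geq1$, let $\cF_k(M)$ be the set of functions satisfying \eqref{F} and $\|F\|_{\cC^k([0,R])}\leq M$.

We say that $\varphi$ has a \emph{regular onset} if
\begin{equation}\label{onset}
\gamma=\lim_{t\downarrow T_1}\Big(\frac{\varphi}{\varphi'}\Big)'(t)\quad\text{exists and is finite.}
\end{equation}
This condition concerns only the input, which the experimenter chooses. It holds with $\gamma=1/m$ whenever $\varphi$ vanishes at $T_1$ to a finite order $m$. It holds with $\gamma=0$ for the standard flat profiles, which near $T_1$ equal $\exp(-(t-T_1)^{-a})$, $a>0$, times a smooth positive function.

We begin with uniqueness.

\begin{theorem}\label{thm:uniq}
Let $S\subset\partial\Omega$ be open and non-empty, and consider the condition
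\begin{equation}\label{same}
\partial_{\nu_A}u_1=\partial_{\nu_A}u_2\quad\text{on }S\times(0,T).
\end{equation}
\begin{enumerate}
\item[\rm(i)] Suppose that $\overline S\cap\Gamma_R\neq\emptyset$ and that \eqref{onset} holds. If $F_1,F_2$ satisfy \eqref{F} and \eqref{same}, then $F_1=F_2$ on $[0,R]$.
\item[\rm(ii)] Suppose that $\overline S\cap\Gamma_R=\emptyset$ and that $\partial\Omega$ and $g$ are smooth. Then there are smooth coefficients $A,B$, arbitrarily close to $I,0$ in $\cC^\infty(\overline\Omega\times[0,T])$, and smooth $F_1,F_2$ satisfying \eqref{F} and \eqref{same}, such that $F_1\not\equiv F_2$ on $[0,R]$.
\end{enumerate}
\end{theorem}

Part (i) is a consequence of a stability estimate that uses one boundary point. Fix $x_0\in\Gamma_R$ and set
\[
\mu=\sup_{0<t<T}|\partial_{\nu_A}u_1(x_0,t)-\partial_{\nu_A}u_2(x_0,t)| .
\]

\begin{theorem}\label{thm:stab}
Assume \eqref{onset}, and let $k\geq1$ and $0<R'<R$. For all $F_1,F_2\in\cF_k(M)$,
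\begin{equation}\label{main1}
\sup_{[0,R']}|F_1-F_2|\leq C\mu^{\frac k{k+1}},
\end{equation}
where $C=C(\Omega,T,A,B,g,\varphi,k,M,R')$. If $\varphi'(T_2)>0$, then $R'=R$ is allowed. In all cases,
\begin{equation}\label{main2}
\sup_{[0,R]}|F_1-F_2|\leq C\mu^{(\frac k{k+1})^2}.
\end{equation}
\end{theorem}

Without \eqref{onset}, only the sign changes near $0$ have to be counted. We say that a function changes sign at most $N$ times on an interval if the interval can be divided into $N+1$ subintervals, on each of which the function is nonnegative or nonpositive.

\begin{theorem}\label{thm:N}
Let $0<\sigma\leq R$ and $0<R'<R$; condition \eqref{onset} is not assumed. If $F_1,F_2\in\cF_1(M)$ and $F_1-F_2$ changes sign at most $N$ times on $[0,\sigma]$, then
\[
\sup_{[0,\max(\sigma,R')]}|F_1-F_2|\leq C\mu^{2^{-N-1}},
\]
where $C=C(\Omega,T,A,B,g,\varphi,M,N,\sigma,R')$.
\end{theorem}

The last result shows the limits of such estimates.

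\begin{proposition}\label{prop:sharp}
Let $k\geq1$ and $M>0$. The following statements hold even if only pairs in $\cF_k(M)$ with $F_2\geq F_1$ are considered.
\begin{enumerate}
\item[\rm(i)] For $R'\leq R$ close to $R$, the exponent in \eqref{main1} cannot be increased, even if $\mu$ is replaced by the supremum over all of $\partial\Omega\times(0,T)$.
\item[\rm(ii)] Let $\partial\Omega$ and $g$ be smooth, $A=I$, $B=0$, $\varphi(t)=t^2/T^2$ and $\overline S\cap\Gamma_R=\emptyset$. Then $\sup_{[0,R]}|F_1-F_2|$ obeys no H\"older estimate in terms of $\sup_{S\times(0,T)}|\partial_{\nu}u_1-\partial_{\nu}u_2|$.
\end{enumerate}
\end{proposition}

For $\cC^1$ nonlinearities, Theorem \ref{thm:stab} replaces the exponent $(d+2)^{-N-1}$ of \cite[Theorem 2.2]{CDJK} by the optimal value $1/2$ on $[0,R']$ and by $1/4$ on $[0,R]$, with no sign condition. Theorem \ref{thm:N} with $\sigma=R$ improves that exponent for every input allowed in \cite{CDJK}. Theorem \ref{thm:uniq}(ii) shows that the alternative of infinitely many sign changes in \cite[Theorem 2.1]{CDJK} really occurs. Proposition \ref{prop:sharp}(ii) shows that the second estimate of \cite[Theorem 2.2]{CDJK}, for measurements away from $\Gamma_R$, cannot hold in general when $T_2=T$, a case included in its statement. We make no claim about that estimate when $T_2<T$.

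Three questions remain open. We do not know whether \eqref{onset} can be dropped from Theorem \ref{thm:stab}, or what the best exponent in \eqref{main2} is when $\varphi'(T_2)=0$. The coefficients in Theorem \ref{thm:uniq}(ii) depend on time, and we do not know whether such examples exist for the heat operator itself.

The proofs in \cite{CDJK} rest on the positivity of adjoint solutions. We use instead that, to leading order, the flux difference at $x_0$ is a multiple of the primitive of $F_2-F_1$ at $R\varphi(t)$. This gives a Volterra inequality. The inequality degenerates at $t=T_1$, where we use a blow-up argument and a Liouville theorem. Recovering $F$ causally at a point where the range of $u$ is attained is an idea of \cite{DR,PR}. Differentiating in a direction that annihilates the unknown comes from the Bukhgeim--Klibanov method \cite{BK,Kl}. The induction over sign intervals in Theorem \ref{thm:N} is that of \cite{CDJK,KLWZ}, with a sharper local lower bound. The counterexample follows the pattern of the non-uniqueness examples for the Cauchy problem \cite{Pl,Ho}, in which the truncation error of each term of a series is absorbed by means of the next term.

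\section{Preliminaries and local estimates}\label{sec:prelim}

After a shift of time and a scaling of $u$, we may assume that $T_1=0$ and $R=1$. We may also assume that $\alpha\leq1/2$. Unless stated otherwise, $p=2(d+2)$. The constants $C,c>0$ do not depend on the nonlinearities in $\cF_k(M)$. For $r>0$ let
\[
Q_r=\{|x|<r,\ x_d>0\}\times(-r^2,0],\qquad \Sigma_r=\{|x|<r,\ x_d=0\}\times(-r^2,0],
\]
and put $\rho=|x|+|t|^{1/2}$ and $\nabla'=(\partial_1,\dots,\partial_{d-1})$.

We use the following standard estimates \cite{LSU,Li,By}. Let $Pv=\nabla\cdot X+Z$ in $Q_r$ and $v=0$ on $\Sigma_r$, and let $2\leq p<\infty$. With the left sides taken over a smaller half-cylinder,
\begin{align}
\|v\|_{W^{2,1}_p}&\leq C(\|Z\|_{L^p}+\|v\|_{L^p})\quad\text{if }X=0,\label{E1}\\
\|\nabla v\|_{L^p}&\leq C(\|X\|_{L^p}+\|Z\|_{L^p}+\|v\|_{L^p}),\label{E2}\\
\|v\|_{\cC^{1+\alpha,(1+\alpha)/2}}&\leq C(\|X\|_{\cC^{\alpha,\alpha/2}}+\|Z\|_{L^\infty}+\|v\|_{L^\infty}).\label{E3}
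\end{align}
In \eqref{E3}, nonzero boundary values are allowed if their $\cC^{1+\alpha,(1+\alpha)/2}$ norm is added on the right. The same estimates hold on $\Omega\times(0,t)$ for $P+q$, with $q$ bounded and zero initial data, and then $v$ does not appear on the right. In that case the right side of \eqref{E2} also bounds $\|v\|_{L^p}$, and bounds $\|v\|_{L^\infty}$ if $p>d+2$. For $p=2(d+2)$, the left side of \eqref{E1} controls $\|\nabla v\|_{\cC^{1/2,1/4}}$. We also use the classical Schauder estimates.

\begin{lemma}\label{lem:basic}
Let $u$ solve \eqref{IBVP} with $F\in\cF_1(M)$.
\begin{enumerate}
\item[\rm(i)] $0\leq u(x,t)\leq\varphi(t)$, and $\|u\|_{\cC^{2+\alpha,1+\alpha/2}}+\|\partial_tu\|_{\cC^{1+\alpha,(1+\alpha)/2}}\leq C$.
\item[\rm(ii)] For each $t_1>0$, we have $\partial_\nu u\geq c(t_1)>0$ on $\Gamma_R\times[t_1,T]$.
\item[\rm(iii)] Let $\mathcal O$ be a neighborhood of $\Gamma_R$ in $\overline\Omega$. There is $\delta\in(0,1/4)$, independent of $F$, such that $\{u\geq1-2\delta\}\subset\mathcal O\times(0,T]$ and $|\nabla u|\geq c$ on this set.
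\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar u$ be the solution with $F=0$. The maximum principle gives $0\leq u\leq\bar u\leq\varphi(t)$. Thus $F(u)$ is bounded, and \eqref{E3} followed by the Schauder estimate bounds $u$ in $\cC^{2+\alpha,1+\alpha/2}$. The function $\partial_tu$ has boundary values $\varphi'g$ and solves
\[
P\partial_tu=\nabla\cdot(\partial_tA\,\nabla u)-\partial_tB\cdot\nabla u-F'(u)\partial_tu .
\]
Applying \eqref{E3} to difference quotients in time completes the proof of (i).

By the strong maximum principle, $\bar u(x,t)<\varphi(t)$ for $x\in\Omega$ and $t>0$. Hopf's lemma gives $\partial_\nu\bar u>0$ on $\Gamma_R\times(0,T]$. Since $\partial_\nu u\geq\partial_\nu\bar u$, we obtain (ii). Finally, $\{u\geq1-2\delta\}\subset\{\bar u\geq1-2\delta\}$, and these last compact sets decrease to $\Gamma_R\times[T_2,T]$ as $\delta\downarrow0$. Hence (iii) follows from (i) and (ii).
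\end{proof}

Given $F_1,F_2\in\cF_k(M)$, we write from now on
\[
u=u_2,\qquad w=u_1-u_2,\qquad F=F_2-F_1,\qquad \|F\|_s=\sup_{[0,s]}|F| .
\]
The function $w$ has zero initial and boundary values, and
\begin{equation}\label{w}
Pw+\Theta=F(u),\qquad \Theta=F_1(u_1)-F_1(u)=qw,\qquad 0\leq q\leq M .
\end{equation}
By the maximum principle,
\begin{equation}\label{wsup}
|w(x,t)|\leq\int_0^t\|F\|_{\varphi(t')}\dd t' .
\end{equation}

Near $x_0$ we write $\partial\Omega$ as a graph over its tangent plane and flatten it. This preserves the form of $P$ and the regularity of its coefficients. In the new coordinates, $x_0=0$ and $\Omega$ is locally $\{x_d>0\}$. We have $|\partial_dw(0,t)|\leq C\mu$, and $\nabla'u(0,t)=0$ because $g$ is maximal at $x_0$. Wherever $\partial_du\neq0$, put
\[
\beta=\partial_tu/\partial_du,\qquad D=\partial_t-\beta\partial_d .
\]
Since $Du=0$, we have
\begin{equation}\label{DTheta}
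D\Theta=F_1'(u_1)\,Dw .
\end{equation}
This identity is the reason why one derivative of $F_1$ suffices.

The local estimates will also be applied to rescaled solutions, so we state them in a general form. We call a pair $(P,u)$ \emph{$K$-regular on $Q_{r_0}$}, where $r_0\leq1$, if on this set
\begin{gather*}
\|A\|_{\cC^{1+\alpha}}+\|B\|_{\cC^{1+\alpha}}+\|u\|_{\cC^{2+\alpha,1+\alpha/2}}+\|\partial_tu\|_{\cC^{1+\alpha,(1+\alpha)/2}}\leq K,\\
A\geq K^{-1}I,\qquad \partial_du\leq-K^{-1},\qquad \nabla'u(0,t)=0 .
\end{gather*}
In the rest of this section, the constants depend only on $d,\alpha,K,r_0$ and $k$. For a function of one variable, $\|\cdot\|$ is the supremum over the interval $u(\overline{Q_{r_0}})$.

\begin{lemma}\label{lem:flux}
Let $(P,u)$ be $K$-regular on $Q_{r_0}$. Let $\psi\in\cC^1$ have a primitive $\Psi$, and let $b$ satisfy $|b|+|\nabla b|\leq K$ and $|b-b(0)|\leq K\rho$. Suppose that $W\in\cC^{1+\alpha,(1+\alpha)/2}(\overline{Q_{r_0}})$ vanishes on $\Sigma_{r_0}$ and is a weak solution of
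\[
PW=b\,\partial_d[\psi(u)]+\nabla\cdot X+Z .
\]
Put $E=\|\psi\|+\|W\|_{L^p}+\|Z\|_{L^p}+\sup\rho^{-\alpha}|X-X(0)|$. Then, for $0<r\leq r_0/2$,
\begin{equation}\label{flux}
\big|\big(a_{dd}\partial_dW+b\,\psi(u)\big)(0)\big|\leq C\Big(r^\alpha E+r^{-1}\|\Psi\|+\Big|\int_{Q_r}W\omega_r\Big|\Big).
\end{equation}
Here $\omega_r$ is a smooth function that vanishes at $t=0$ and $t=-r^2$ and satisfies $|\omega_r|+r^2|\partial_t\omega_r|\leq Cr^{-d-3}$.
\end{lemma}

\begin{proof}
By \eqref{E2}, $\|\nabla W\|_{L^p(Q_{r_0/2})}\leq CE$. Let $a=A(0)$, $P_0=\partial_t-\nabla\cdot(a\nabla)$ and $b_1=(a\nabla u\cdot\nabla u)/\partial_du$. Then
\[
P_0[\Psi(u)]=\psi(u)P_0u-b_1\partial_d[\psi(u)],\qquad b_1(0)=a_{dd}(0)\,\partial_du(0).
\]
Set $c_0=b(0)/b_1(0)$ and $\tilde b=b-c_0b_1$, so that $|\tilde b|\leq C\rho$ and $|\nabla\tilde b|\leq C$. The function
\[
V=W+c_0\big(\Psi(u)-\Psi(u(0))\big)
\]
solves $P_0V=\nabla\cdot X_1+Z_1$, where
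\begin{align*}
X_1&=\tilde b\,\psi(u)e_d+X-X(0)+(A-a)\nabla W,\\
Z_1&=Z-B\cdot\nabla W+(c_0P_0u-\partial_d\tilde b)\psi(u).
\end{align*}
Thus $|X_1|\leq CE\rho^\alpha+C\rho|\nabla W|$ and $\|Z_1\|_{L^p(Q_{r_0/2})}\leq CE$. Since $\nabla'u(0)=0$, we have $|V|\leq CE\rho^2$ on $\Sigma_{r_0}$. Moreover, the left side of \eqref{flux} equals $a_{dd}(0)|\partial_dV(0)|$.

For $t<0$ define
\[
v(x,t)=c_a\,x_d\,|t|^{-\frac{d+2}2}\exp\Big(-\frac{a^{-1}x\cdot x}{4|t|}\Big),
\]
with $c_a$ chosen so that $\int_{x_d>0}x_dv\dd x=1$; this integral does not depend on $t$. The function $v$ solves $\partial_tv+\nabla\cdot(a\nabla v)=0$, and $|v|+\rho|\nabla v|\leq C\rho^{-d-1}$. Let $\chi$ be a smooth cutoff, supported in $\{|x|<1,\ |t|<1\}$ and equal to $1$ near the origin. Put
\[
\phi=\chi(x/r,t/r^2)\,v,\qquad \omega_r=\partial_t\phi+\nabla\cdot(a\nabla\phi).
\]
By scaling, $\omega_r$ has the stated properties.

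We test the equation for $V$ with $\phi$ on $\{t<-\varepsilon\}$. Since $V=\partial_dV(0)x_d+o(\rho)$, the term $\int(V\phi)(x,-\varepsilon)\dd x$ tends to $\partial_dV(0)$ as $\varepsilon\to0$. Hence
\[
\partial_dV(0)=\int_{Q_r}\big(Z_1\phi-X_1\cdot\nabla\phi+V\omega_r\big)+a_{dd}(0)\int_{\Sigma_r}V\partial_d\phi .
\]
With $p'$ the exponent conjugate to $p$, the estimate \eqref{flux} now follows from
\[
\|\rho^{-d-1}\|_{L^{p'}(Q_r)}\leq Cr^{1/2},\quad \int_{Q_r}\rho^{\alpha-d-2}\leq Cr^\alpha,\quad \int_{\Sigma_r}\rho^{-d}\leq Cr,\quad \int_{Q_r}|\omega_r|\leq Cr^{-1}.\qedhere
\]
\end{proof}

We apply this lemma to $w$ and to $\partial_tw$.

\begin{proposition}\label{prop:local}
Let $(P,u)$ be $K$-regular on $Q_{r_0}$. Let $f\in\cC^k$, $G'=f$ and $H'=G$. Suppose that $w\in\cC^{2+\alpha,1+\alpha/2}$, $\partial_tw\in\cC^{1+\alpha,(1+\alpha)/2}$ and $\Theta\in\cC^1$ on $\overline{Q_{r_0}}$, that $w=0$ on $\Sigma_{r_0}$, and that
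\[
Pw+\Theta=f(u),\qquad |\Theta|\leq K|w|,\qquad |D\Theta|\leq K|Dw| .
\]
Let $\mu_0=\sup_t|\partial_dw(0,t)|$ and $0<r\leq r_0/4$. Then
\begin{equation}\label{locG}
|G(u(0))|\leq C\big(\mu_0+r^\alpha\|G\|+r^{-1}\|H\|+r^{-3/2}\|w\|_{L^p}\big).
\end{equation}
If in addition $\partial_tu(0,t)\geq K^{-1}$ for all $t\in(-r_0^2,0]$, then for $0<h\leq r_0^2/(4K)$,
\begin{equation}\label{locF}
|f(u(0))|\leq C\Big(\frac{\mu_0}h+h^k\|f^{(k)}\|+r^\alpha\|f\|+r^{-3}\big(\|G\|+\|w\|_{L^\infty}\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
After enlarging $K$, both $1/\partial_du$ and $\beta$ are admissible choices of $b$ in Lemma \ref{lem:flux}. Taking $W=w$, $\psi=G$, $b=1/\partial_du$, $X=0$ and $Z=-\Theta$ gives \eqref{locG}, because $\|\omega_r\|_{L^{p'}(Q_r)}\leq Cr^{-3/2}$.

For \eqref{locF}, we differentiate the equation in time and use $\partial_t=D+\beta\partial_d$. This gives
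\[
P\partial_tw=\beta\,\partial_d[f(u)]+\nabla\cdot X+Z,
\]
where
\[
X=\partial_tA\,\nabla w-\beta\Theta e_d,\qquad Z=(\partial_d\beta)\Theta-D\Theta-\partial_tB\cdot\nabla w .
\]
By \eqref{E1}, the norms $\|w\|_{W^{2,1}_p}$ and $\|\nabla w\|_{\cC^{1/2,1/4}}$ on $Q_{3r_0/4}$ are at most $C(\|f\|+\|w\|_{L^\infty})$. On that set we also have $|Z|\leq C(|w|+|\partial_tw|+|\nabla w|)$ and $|\Theta|\leq Kx_d\sup|\nabla w|$.

For $-r_0^2/4\leq t\leq0$, we may therefore apply Lemma \ref{lem:flux} on $Q_{r_0/2}+(0,t)$, with $W=\partial_tw$, $\psi=f$, $b=\beta$ and $E\leq C(\|f\|+\|w\|_{L^\infty})$. An integration by parts in time bounds the last term in \eqref{flux} by $Cr^{-3}\|w\|_{L^\infty}$. Put
\[
\zeta(t)=u(0,t),\qquad z(t)=-(a_{dd}\partial_du)(0,t),\qquad n(t)=\partial_dw(0,t).
\]
Then $|z|+|z'|\leq C$, and multiplication by $|\partial_du(0,t)|$ yields
\begin{equation}\label{diff}
|\zeta'f(\zeta)-zn'|\leq C\big(r^\alpha\|f\|+r^{-3}(\|G\|+\|w\|_{L^\infty})\big)\quad\text{on }[-r_0^2/4,0].
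\end{equation}

Choose $\vartheta\in\cC_c^\infty(-1,0)$ with $\int\vartheta=1$ and with vanishing moments of orders $1,\dots,k-1$. The function $\vartheta_h(t)=h^{-1}\vartheta\big((\zeta(t)-\zeta(0))/h\big)$ is supported in $(-Kh,0)$, and $\int|\vartheta_h|+h\int|\vartheta_h'|\leq C$. Hence
\[
\Big|\int\vartheta_hzn'\dd t\Big|=\Big|\int(\vartheta_hz)'n\dd t\Big|\leq\frac{C\mu_0}h .
\]
By Taylor's formula,
\[
\int\vartheta_h\zeta'f(\zeta)\dd t=\int\vartheta(s)f(\zeta(0)+hs)\dd s=f(u(0))+O(h^k\|f^{(k)}\|).
\]
Integrating \eqref{diff} against $\vartheta_h$ proves \eqref{locF}.
\end{proof}

\section{Proof of uniqueness and stability estimates}\label{sec:stab}

In this section $\mu$ may be any positive upper bound for the flux difference at $x_0$. By Lemma \ref{lem:basic}, we may assume that $\mu\leq C$.

\subsection{Propagation to higher levels}

The following estimates do not use \eqref{onset}. We fix $\delta$ as in Lemma \ref{lem:basic}(iii).

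\begin{proposition}\label{prop:prop}
Let $0<\sigma<R'\leq1$, where $R'=1$ is allowed only if $\varphi'(T_2)>0$. Then
\begin{align}
\|F\|_{R'}&\leq C\big(\mu^{\frac k{k+1}}+\|F\|_\sigma\big),\label{prop1}\\
\|F\|_1&\leq C\big(\mu+\|F\|_{1-\delta}\big)^{\frac k{k+1}}.\label{prop2}
\end{align}
\end{proposition}

\begin{proof}
Let $G$ and $H$ be the first and second primitives of $F$ that vanish at $0$. Given $t_1>0$, Lemma \ref{lem:basic} provides $K$ and $r_0$ such that $(P,u)$ is $K$-regular on $Q_{r_0}+(0,t)$ for all $t\in[t_1,T]$. On this set $0\leq u\leq\varphi(t)$. The hypotheses of Proposition \ref{prop:local} on $w$ and $\Theta$ follow from \eqref{w} and \eqref{DTheta}.

To prove \eqref{prop1}, let $t_1<t_2\leq T_2$ satisfy $\varphi(t_1)=\sigma$ and $\varphi(t_2)=R'$. For small $r_0$ we have $\varphi'\geq c$ on $[t_1-r_0^2,t_2]$. Put $\Lambda(t)=\|F\|_{\varphi(t)}$. By \eqref{wsup}, and since $\varphi'$ is bounded,
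\[
\|w\|_{L^\infty(\Omega\times(0,t))}+\|G\|_{\varphi(t)}\leq C\int_0^t\Lambda .
\]
We apply \eqref{locF} with $h=c\mu^{1/(k+1)}$ and a small fixed $r$. For $t\in[t_1,t_2]$ this gives
\[
|F(\varphi(t))|\leq C\mu^{\frac k{k+1}}+\tfrac12\Lambda(t)+C\int_0^t\Lambda .
\]
The right side is nondecreasing in $t$, and $\Lambda\leq\|F\|_\sigma$ on $[0,t_1]$. Therefore
\[
\Lambda(t)\leq C\big(\mu^{\frac k{k+1}}+\|F\|_\sigma\big)+C\int_0^t\Lambda\quad\text{on }[0,t_2],
\]
and Gronwall's inequality yields \eqref{prop1}.

To prove \eqref{prop2}, put $\varepsilon=\mu+\|F\|_{1-\delta}$, and now let $\Lambda(t)=\|G\|_{\varphi(t)}$. Take a smooth function $0\leq\chi\leq1$ that equals $0$ on $[0,1-2\delta]$ and $1$ on $[1-\delta,1]$. The function $\widetilde G(s)=\int_0^s\chi F$ satisfies $|\widetilde G-G|\leq\varepsilon$. With $Y=\nabla u/|\nabla u|^2$, we have
\[
F(u)=\nabla\cdot(\widetilde G(u)Y)-\widetilde G(u)\nabla\cdot Y+((1-\chi)F)(u).
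\]
By Lemma \ref{lem:basic}(iii), $Y$ and $\nabla\cdot Y$ are bounded on the support of $\widetilde G(u)$. The global form of \eqref{E2} then gives
\[
\|w\|_{L^p(\Omega\times(0,t))}\leq C\varepsilon+C\|\Lambda\|_{L^p(0,t)} .
\]
We also have $\|H\|_{\varphi(t)}\leq C\int_0^t\Lambda$, and $\Lambda(t)\leq\varepsilon$ as long as $\varphi(t)\leq1-\delta$. For later times we apply \eqref{locG} with a small fixed $r$, and absorb the term $Cr^\alpha\Lambda(t)$ as before. This gives $\Lambda(t)\leq C\varepsilon+C\|\Lambda\|_{L^p(0,t)}$ on $[0,T]$. Gronwall's inequality for $\Lambda^p$ yields $\|G\|_1\leq C\varepsilon$. Since $G$ is bounded in $\cC^{k+1}([0,1])$, the interpolation inequality $\|G'\|_1\leq C\|G\|_1^{k/(k+1)}$ proves \eqref{prop2}.
\end{proof}

\subsection{The onset}

It remains to bound $F$ near $0$. We first describe the blow-up limits. For $m=\infty$ put
\[
\Phi(\tau)=e^\tau,\qquad U(y,\tau)=e^{\tau-y}.
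\]
For $0<m<\infty$ put
\[
\Phi(\tau)=\Big(1+\frac\tau m\Big)^m,\qquad U(y,\tau)=\Phi(\tau)\,V\Big(\frac y{\sqrt{m+\tau}}\Big),
\]
where $V(\xi)=c_m\int_0^\infty s^{2m}e^{-(s+\xi)^2/4}\dd s$ and $c_m$ is chosen so that $V(0)=1$. In both cases $U$ solves $\partial_\tau U=\partial_y^2U$ for $y>0$ and $-m<\tau\leq0$. It satisfies $U(0,\tau)=\Phi(\tau)$, $0<U\leq\Phi$ and $\partial_yU<0$. By Pr\'ekopa's theorem \cite{Pre}, marginals of log-concave functions are log-concave, so $V$ is log-concave.

\begin{lemma}\label{lem:liouville}
Let $f$ be a Borel function on $(0,1]$ with $|f(s)|\leq s^{1/4}$. If
\begin{equation}\label{zero}
\int_{-m}^\tau\int_0^\infty\frac{y}{(\tau-\tau')^{3/2}}\,e^{-\frac{y^2}{4(\tau-\tau')}}f(U(y,\tau'))\dd y\dd\tau'=0
\end{equation}
for all $\tau\in(-m,0]$, then $f=0$ almost everywhere.
\end{lemma}

\begin{proof}
Substitute $\tau'=\tau-\theta r^2$ and $y=\sqrt\theta\,r\xi$, where $\theta=1$ if $m=\infty$ and $\theta=m+\tau$ otherwise. Then $U(y,\tau')=\Phi(\tau)e^{-\psi_\xi(r)}$, where, in the two cases respectively,
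\begin{align*}
\psi_\xi(r)&=r^2+\xi r,&&0\leq r<\infty,\\
\psi_\xi(r)&=-m\log(1-r^2)-\log V\Big(\frac{\xi r}{\sqrt{1-r^2}}\Big),&&0\leq r<1.
\end{align*}
The functions $-\log V$ and $r/\sqrt{1-r^2}$ are convex and increasing. Hence, in both cases, $\psi_\xi$ is a convex increasing bijection onto $[0,\infty)$, and $\psi_\xi'(0)=c\xi$ with $c>0$.

The measure in \eqref{zero} becomes $2\sqrt\theta\,\xi e^{-\xi^2/4}\dd r\dd\xi$. With $\lambda=\psi_\xi(r)$ and $s=\Phi(\tau)$, we obtain for all $s\in(0,1]$
\[
\int_0^\infty\mathcal K(\lambda)f(se^{-\lambda})\dd\lambda=0,\qquad
\mathcal K(\lambda)=\int_0^\infty\xi e^{-\xi^2/4}(\psi_\xi^{-1})'(\lambda)\dd\xi .
\]
Since $0<(\psi_\xi^{-1})'\leq1/(c\xi)$, the kernel $\mathcal K$ is finite, positive and continuous on $[0,\infty)$. By convexity, it is nonincreasing.

Let $J(s)=\int_0^sf(s')\dd s'/s'$ and $L=\sup_{0<s\leq1}s^{-1/4}|J(s)|\leq4$. Integration by parts gives
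\[
\mathcal K(0)J(s)=\int_0^\infty J(se^{-\lambda})\,(-\mathrm d\mathcal K(\lambda)).
\]
Therefore $\mathcal K(0)L\leq L\int_0^\infty e^{-\lambda/4}(-\mathrm d\mathcal K)$. The positive measure $-\mathrm d\mathcal K$ has mass at most $\mathcal K(0)$ and no atom at $0$. The last integral is thus smaller than $\mathcal K(0)$, and $L=0$.
\end{proof}

\begin{proposition}\label{prop:onset}
Assume \eqref{onset}. There are $\sigma\in(0,1)$ and $C$ such that $\|F\|_\sigma\leq C\mu^{k/(k+1)}$ for all $F_1,F_2\in\cF_k(M)$.
\end{proposition}

\begin{proof}
Suppose not. Then for each $n\geq2$ there is a pair in $\cF_k(M)$ whose difference $F^n$ and flux bound $\mu_n>0$ satisfy
\[
\mathcal N_n:=\sup_{0<s\leq1/n}s^{-1/4}|F^n(s)|>n\,\mu_n^{\frac k{k+1}} .
\]
Denote the corresponding functions $u,w,\Theta$ by $u^n,w^n,\Theta^n$. Since $|F^n(s)|\leq2Ms$, the supremum is attained at some $s_n\in(0,1/n]$. Let $\eta=\varphi/\varphi'$, and define
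\[
\varphi(t_n)=s_n,\qquad \ell_n=\eta(t_n)^{1/2},\qquad \varepsilon_n=\mathcal N_ns_n^{1/4},\qquad f_n(s)=\frac{F^n(s_ns)}{\varepsilon_n}.
\]
Then
\[
|f_n(1)|=1,\qquad |f_n(s)|\leq s^{1/4}\ \text{ for }s\leq\frac1{ns_n},\qquad |f_n^{(k)}|\leq d_n:=\frac{2Ms_n^k}{\varepsilon_n}.
\]

\medskip\noindent\textbf{Step 1: The rescaled data are small.}
Let $\tilde\mu_n=\mu_n/(\varepsilon_n\ell_n)$. We claim that
\begin{equation}\label{small}
(1+d_n)\,\tilde\mu_n^k\to0 .
\end{equation}
We first show that $\varepsilon_n\leq C(ns_n)^k$. Let $L\geq1$ be a large number depending only on $k$. If $Lns_n>1$, the bound follows from $\varepsilon_n\leq2M$. Otherwise, let $\pi$ be the Taylor polynomial of $f_n$ at $0$ of degree $k-1$. On $[0,L]$ we have $|\pi|\leq L^{1/4}+d_nL^k$. Since $\pi(0)=0$, Markov's inequality for polynomials gives
\[
1\leq d_n+|\pi(1)|\leq d_n+C_kL^{-1}(L^{1/4}+d_nL^k).
\]
If $C_kL^{-3/4}\leq1/2$, this forces $d_n\geq c$, and the bound follows again. Thus $1+d_n\leq Cn^ks_n^k/\varepsilon_n$.

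Next, $\varphi'(t)^2=2\int_0^t\varphi'\varphi''\leq C\varphi(t)$, so that $\ell_n\geq cs_n^{1/4}$. Consequently
\[
(1+d_n)\tilde\mu_n^k\leq Cn^k\,\frac{\mu_n^k}{\mathcal N_n^{k+1}}\,s_n^{k-\frac{k+1}4}\ell_n^{-k}\leq\frac Cn\,s_n^{\frac{2k-1}4},
\]
which proves \eqref{small}. In particular, $\tilde\mu_n\to0$.

\medskip\noindent\textbf{Step 2: The limit of the solutions.}
By \eqref{onset}, $\eta$ has a finite limit at $0$. This limit is $0$ because $\int_0^t\dd t'/\eta(t')=\infty$. Hence $\gamma\geq0$ and $\ell_n\to0$. Put $m=1/\gamma\in(0,\infty]$. Then $t_n/\ell_n^2\to m$, and
\[
\ell_n^{-2}\eta(t_n+\ell_n^2\tau)\to1+\gamma\tau
\]
in $\cC^1_{\rm loc}((-m,0])$. The left side is the reciprocal of the logarithmic derivative of $\Phi_n(\tau)=\varphi(t_n+\ell_n^2\tau)/s_n$. Therefore $\Phi_n\to\Phi$ in $\cC^2_{\rm loc}((-m,0])$.

We work in the flattened coordinates, dilated so that $a=A(0,0)$ has $a_{dd}=1$. With $(x,t)=(\ell_ny,t_n+\ell_n^2\tau)$, set
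\[
U_n(y,\tau)=\frac{u^n(x,t)}{s_n},\qquad W_n(y,\tau)=\frac{w^n(x,t)}{\varepsilon_n\ell_n^2},\qquad \Theta_n(y,\tau)=\frac{\Theta^n(x,t)}{\varepsilon_n}.
\]
The domains of these functions exhaust $\mathcal H=\{y_d\geq0\}\times(-m,0]$. The rescaled operator $P_n$ has coefficients $A(x,t)$ and $\ell_nB(x,t)$, which tend to $a$ and $0$ in $\cC^{1+\alpha}_{\rm loc}(\mathcal H)$.

The function $U_n$ satisfies $0\leq U_n\leq\Phi_n$ and has boundary values $\Phi_n(\tau)g(\ell_ny')$. It solves a semilinear equation for $P_n$ whose nonlinearity vanishes at $0$ and has derivative at most $M\ell_n^2$. The local versions of the estimates used for Lemma \ref{lem:basic}(i) bound $U_n$ in $\cC^{2+\alpha,1+\alpha/2}_{\rm loc}(\mathcal H)$ and $\partial_\tau U_n$ in $\cC^{1+\alpha,(1+\alpha)/2}_{\rm loc}(\mathcal H)$.

Any limit of $U_n$ solves the equation with constant matrix $a$, equals $\Phi$ on $\{y_d=0\}$, and lies between $0$ and $\Phi(\tau)$. Since $\Phi(\tau)\to0$ as $\tau\downarrow-m$, the maximum principle for bounded solutions identifies this limit with $U(y_d,\tau)$. Thus $U_n\to U$ in $\cC^{2,1}_{\rm loc}(\mathcal H)$. In particular, there are $K$ and $r_0$ such that, for large $n$, the pair $(P_n,U_n)$ is $K$-regular on $Q_{r_0}$ and $\partial_\tau U_n(0,\tau)\geq K^{-1}$ there.

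\medskip\noindent\textbf{Step 3: The limit of the differences.}
We have
\[
P_nW_n+\Theta_n=f_n(U_n),\qquad |\Theta_n|\leq M\ell_n^2|W_n|,\qquad |\partial_dW_n(0,\tau)|\leq C\tilde\mu_n .
\]
By \eqref{DTheta}, also $|D\Theta_n|\leq M\ell_n^2|DW_n|$, where $D$ is now formed with $U_n$.

For small $t$ we have $(\eta\varphi^{1/4})'=(\eta'+\frac14)\varphi^{1/4}\geq\frac18\varphi^{1/4}$. Hence \eqref{wsup} gives $|w^n(x,t)|\leq8\mathcal N_n\eta(t)\varphi(t)^{1/4}$ for $t\leq t_n$ and large $n$. By \eqref{E1} and its interior version, a subsequence of $W_n$ converges locally uniformly on $\mathcal H$, together with its spatial gradient. The limit $W$ vanishes on $\{y_d=0\}$ and satisfies
\begin{equation}\label{Wlim}
|W(y,\tau)|\leq8(1+\gamma\tau)\Phi(\tau)^{1/4},\qquad \partial_dW(0,\tau)=0 .
\end{equation}

We may also assume that $f_n\to f$ weakly-$*$ in $L^\infty(0,1)$, with $|f(s)|\leq s^{1/4}$. Then the primitives $G_n(s)=\int_0^sf_n$ converge uniformly to $\int_0^sf$. The identity
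\[
f_n(U_n)=\partial_d\Big(\frac{G_n(U_n)}{\partial_dU_n}\Big)+\frac{G_n(U_n)\,\partial_d^2U_n}{(\partial_dU_n)^2}
\]
shows that $f_n(U_n)\to f(U)$ in the sense of distributions. Hence $\partial_\tau W-\nabla\cdot(a\nabla W)=f(U)$.

By \eqref{Wlim}, $W$ is bounded and tends uniformly to $0$ as $\tau\downarrow-m$. It is therefore given by Duhamel's formula, and it depends only on $(y_d,\tau)$. Its normal derivative at the boundary is $(2\sqrt\pi)^{-1}$ times the integral in \eqref{zero}. Lemma \ref{lem:liouville} gives $f=0$, and so $W=0$. Thus $G_n\to0$ uniformly on $[0,1]$, and $W_n\to0$ uniformly on $Q_{r_0}$.

\medskip\noindent\textbf{Step 4: Conclusion.}
Let $h_n=(\tilde\mu_n/(1+d_n))^{1/(k+1)}$. By \eqref{small}, the numbers $h_n$, $\tilde\mu_n/h_n$ and $d_nh_n^k$ all tend to $0$. We apply \eqref{locF} to $U_n$, $W_n$ and $f_n$ with $h=h_n$, and let $n\to\infty$. Since $|f_n(U_n(0))|=1$ and $\|f_n\|\leq1$, we obtain $1\leq Cr^\alpha$ for every small $r$. This is a contradiction.
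\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems \ref{thm:stab} and \ref{thm:uniq}(i)]
Proposition \ref{prop:onset} and \eqref{prop1} give \eqref{main1}. Inserting \eqref{main1} with $R'=1-\delta$ into \eqref{prop2} gives \eqref{main2}. If \eqref{same} holds and $x_0\in\overline S\cap\Gamma_R$, then the fluxes agree at $x_0$ by continuity. The estimate \eqref{main2}, with $k=1$ and $M$ large, then gives $F_1=F_2$ on $[0,R]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
Let $0=s_0\leq\dots\leq s_{N+1}=\sigma$ be such that $F$ keeps its sign on each $[s_j,s_{j+1}]$. Put $\delta_j=\|F\|_{s_j}$, so that $\delta_0=0$. We claim that
\begin{equation}\label{rec}
\delta_{j+1}^2\leq C(\mu+\delta_j).
\end{equation}
This is clear if $\delta_{j+1}=\delta_j$. Otherwise, $\delta_{j+1}=|F(\varphi(t_*))|$ for some $t_*$ with $\varphi(t_*)\in[s_j,s_{j+1}]$. After changing the signs of $F$ and $w$ if necessary, we may assume that $F\geq0$ on this interval.

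Write $w=w_+-w_-$, where $(P+q)w_\pm=\max(\pm F(u),0)$ with zero initial and boundary values. Up to time $t_*$ we have $F(u)\geq-\delta_j$, so $|\nabla w_-|\leq C\delta_j$ by \eqref{E1}.

Let $r=c\delta_{j+1}$ with $c$ small. Since $\delta_{j+1}\leq2M\varphi(t_*)\leq Ct_*$, the half-cylinder $Q=Q_r+(0,t_*)$ lies in the domain of $u$. Moreover, $F(u)\geq\delta_{j+1}/2$ in $Q$. With $\chi$ as in the proof of Lemma \ref{lem:flux}, the function
\[
\zeta=r\,x_d\,\chi\big(x/r,(t-t_*)/r^2\big)
\]
vanishes on the parabolic boundary of $Q$ and satisfies $|(P+q)\zeta|\leq C$. Since $w_+\geq0$, comparison gives $w_+\geq c\delta_{j+1}\zeta$ in $Q$. Hence $\partial_dw_+(0,t_*)\geq c\delta_{j+1}^2$, which proves \eqref{rec}.

Induction on $j$ gives $\|F\|_\sigma\leq C\mu^{2^{-N-1}}$. If $R'>\sigma$, we conclude by \eqref{prop1}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section $F_1(s)=\kappa s$ and $F_2=F_1+F$. The constant $\kappa>0$ is fixed and small, and $F$ will be small enough that $F_1,F_2\in\cF_k(M)$.

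When $\partial\Omega$ is smooth, we put $P_0=\partial_t-\Delta$. We denote by $\mathcal G(x,t;x',t')$ the Dirichlet Green function of $P_0+\kappa$, extended by $0$ for $t'\geq t$. It is smooth up to the boundary away from the diagonal. Each of its derivatives is bounded by a negative power of $|x-x'|+|t-t'|$. These facts follow from the Gaussian upper bound and local Schauder estimates in each pair of variables.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Take $\psi\in\cC_c^\infty(-1,1)$ with $\psi\geq0$ and $\psi(0)=1$. For small $h$, let $F(s)=ch^k\psi((s-s_*)/h)$, so that $F(s_*)=ch^k$.

(i) Fix $s_*\in(1-2\delta,1)$. The primitive $G$ of $F$ vanishes on $[0,1-2\delta]$ and satisfies $|G|\leq Ch^{k+1}$. With $Y=\nabla u/|\nabla u|^2$,
\[
(P+\kappa)w=F(u)=\nabla\cdot(G(u)Y)-G(u)\nabla\cdot Y .
\]
By \eqref{E2}, $\|\nabla w\|_{L^p}\leq C_ph^{k+1}$ for every $p\in[2,\infty)$. By \eqref{E1}, $\|\nabla w\|_{\cC^{1/2,1/4}}\leq Ch^k$. Averaging over parabolic cylinders of radius $h^2$ gives
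\[
\|\nabla w\|_{L^\infty}\leq C_p\,h^{k+1-2(d+2)/p}.
\]
Since $p$ is arbitrary, no exponent larger than $k/(k+1)$ is possible when $R'\geq s_*$.

(ii) Take $s_*=1$. By Lemma \ref{lem:basic}, $F(u)$ is supported in $\mathcal O\times[T-Ch,T]$, where $\mathcal O$ has positive distance from $S$. For $x\in S$ and $x'\in\mathcal O$, we have $|\nabla_x\mathcal G|\leq C_j|t-t'|^j$ for every $j$. Hence the flux difference on $S\times(0,T)$ is $O(h^j)$ for every $j$, whereas $F(1)=ch^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq}(ii)]
Let $\mathcal O$ be a neighborhood of $\Gamma_R$ whose closure does not meet $\overline S$. Let $\delta$ be given by Lemma \ref{lem:basic}(iii) for the operator $P_0$. By Sard's theorem, there is an interval $[s_-,s_+]\subset(1-2\delta,1)$, with $s_-<s_+$, that contains no critical value of $g$. We will construct solutions that coincide outside $\mathcal O\times[0,T]$.

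\medskip\noindent\textbf{Step 1: The nonlinearity.}
Let $n_0$ be large. For $n\geq n_0$, let
\[
I_n=\Big[s_-+\frac1{n+1},\ s_-+\frac1n\Big],\qquad \lambda_n=2^n,\qquad \varepsilon_n=2^{-n^2},
\]
and let $m_n$ be the midpoint of $I_n$. Take $\chi\in\cC_c^\infty(-\frac14,\frac14)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-\frac18,\frac18]$. Define
\[
f_n(s)=\varepsilon_n\,\chi\Big(\frac{s-m_n}{|I_n|}\Big)\cos\big(\lambda_n(s-m_n)\big),\qquad F=\sum_{n\geq n_0}f_n .
\]
Then $F$ is smooth, and it tends to $0$ in $\cC^\infty$ as $n_0\to\infty$. Moreover,
\begin{equation}\label{lower}
F\geq\varepsilon_n/2\quad\text{on }J_n=[m_n-\lambda_n^{-1},m_n+\lambda_n^{-1}].
\end{equation}

Let $u$ solve \eqref{IBVP} with the operator $P_0$ and the nonlinearity $F_2$. For times bounded away from $0$, all derivatives of $u$ are bounded uniformly in $n_0$. The constants below are independent of $n$ and $n_0$.

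On $\mathcal U=\{s_-\leq u\leq s_+\}$ we have $|\nabla u|\geq c$. At the lateral boundary points of $\mathcal U$, the tangential space-time gradient of $u=\varphi g$ does not vanish. Indeed, $\varphi'g>0$ there if $t<T_2$, and $g$ has no critical point there if $t\geq T_2$.

Choose finitely many smooth space-time vector fields $V_i$ tangent to the lateral boundary. We require that they span its tangent space at boundary points and span $\R^{d+1}$ at interior points. Then $\sum_i(V_iu)^2\geq c$ on $\mathcal U$. The field
\[
\mathcal Y=\sum_i(V_iu)V_i\Big/\sum_i(V_iu)^2
\]
is tangent to the lateral boundary, has bounded derivatives on $\mathcal U$, and satisfies $\mathcal Yu=1$.

\medskip\noindent\textbf{Step 2: The building blocks.}
Let $w_n$ solve $(P_0+\kappa)w_n=f_n(u)$ with zero initial and boundary values. In what follows, the $\cC^j$ norms are taken in space and time. We claim that, for all $i,j$ and suitable exponents $N_j$,
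\begin{align}
\|w_n\|_{\cC^j}&\leq C_j\varepsilon_n\lambda_n^{N_j},\label{b1}\\
\|w_n\|_{\cC^1}&\leq C\varepsilon_nn^{-2/p},\label{b2}\\
\|w_n\|_{\cC^j(\{u\notin I_n\})}&\leq C_{i,j}\,\varepsilon_n\lambda_n^{-i}.\label{b3}
\end{align}
The bound \eqref{b1} follows from the Schauder estimates.

Since $|\nabla u|\geq c$ on $\mathcal U$, the set $\{u\in I_n\}$ has measure at most $Cn^{-2}$. Thus $\|f_n(u)\|_{L^p}\leq C\varepsilon_nn^{-2/p}$, and \eqref{E1} gives the bound \eqref{b2} for $w_n$ and $\nabla w_n$. With $Y=\nabla u/|\nabla u|^2$, we also have
\[
(P_0+\kappa)\partial_tw_n=\nabla\cdot\big(f_n(u)\,\partial_tu\,Y\big)-f_n(u)\,\nabla\cdot(\partial_tu\,Y).
\]
The global $L^\infty$ form of \eqref{E2} gives the same bound for $\partial_tw_n$.

For \eqref{b3}, note that a point with $u\notin I_n$ lies at distance at least $cn^{-2}$ from the support of $f_n(u)$. We represent the derivatives of $w_n$ at such a point by means of $\mathcal G$. We then integrate by parts repeatedly, using $\mathcal Ye^{\pm\mathrm i\lambda_nu}=\pm\mathrm i\lambda_ne^{\pm\mathrm i\lambda_nu}$. There are no boundary terms: $\mathcal Y$ is tangent to the lateral boundary, $f_n(u)$ vanishes near $t'=0$, and $\mathcal G$ vanishes to infinite order at $t'=T$ away from the diagonal. Each integration by parts gains the factor $\lambda_n^{-1}=2^{-n}$, while the total loss is a power of $n$. This proves \eqref{b3}.

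\medskip\noindent\textbf{Step 3: Truncation.}
Let $\chi_n$ be smooth, with $|\chi_n^{(j)}|\leq C_j\lambda_n^j$. We require that it equal $0$ to the left of $J_{n+1}$ and $1$ to the right of $J_{n+1}$, and that $\chi_n'$ be supported in the interior of $J_{n+1}$. Put
\[
w=\sum_{n\geq n_0}\chi_n(u)w_n .
\]
By \eqref{b1}, $w$ is smooth. It has zero initial and boundary values, and it vanishes on $\{u\leq s_-\}$. Since $\chi_nf_n=f_n$,
\begin{equation}\label{err}
(P_0+\kappa)w=F(u)+\sum_{n\geq n_0}E_n,\qquad E_n=[P_0,\chi_n(u)]w_n .
\end{equation}
The error $E_n$ is supported in the relative interior of the shell $\mathcal S_n=\{u\in J_{n+1}\}$. The shells are pairwise disjoint, and $u\notin I_n$ on $\mathcal S_n$. Since $\varepsilon_n=2\lambda_n^2\varepsilon_{n+1}$, the bound \eqref{b3} gives
\begin{equation}\label{En}
\|E_n\|_{\cC^j}+\|\chi_n(u)w_n\|_{\cC^j(\mathcal S_n)}\leq C_{i,j}\,\varepsilon_{n+1}\lambda_n^{-i}\quad\text{for all }i,j .
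\end{equation}

\medskip\noindent\textbf{Step 4: The coefficients.}
On $\mathcal U$ define
\[
\mathcal Dv=\Delta v-\frac{\Delta u}{|\nabla u|^2}\,\nabla u\cdot\nabla v,
\]
so that $\mathcal Du=0$. On $\mathcal S_n$ we have $w=\chi_n(u)w_n+\sum_{l>n}w_l$. By \eqref{b2} and \eqref{En}, $\|w\|_{\cC^1(\mathcal S_n)}\leq C\varepsilon_{n+1}n^{-2/p}$. Hence, by \eqref{err} and \eqref{lower},
\[
\mathcal Dw=-F(u)-E_n+\partial_tw+\kappa w-\frac{\Delta u}{|\nabla u|^2}\,\nabla u\cdot\nabla w\leq-\frac{\varepsilon_{n+1}}4\quad\text{on }\mathcal S_n,
\]
provided that $n_0$ is large.

Define $b_n=E_n/\mathcal Dw$ on $\mathcal S_n$ and $b_n=0$ elsewhere. By \eqref{b1}, each derivative of $\mathcal Dw$ on $\mathcal S_n$ is at most $\varepsilon_{n+1}$ times a power of $\lambda_n$. Together with \eqref{En}, this shows that $b_n$ is smooth and that $\|b_n\|_{\cC^j}\leq C_j\lambda_n^{-1}$ for all $j$. Thus $b=\sum_nb_n$ is smooth, is supported in $\mathcal U$, and tends to $0$ in $\cC^\infty$ as $n_0\to\infty$.

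Finally, let $P=P_0-b\mathcal D$. This is the operator with coefficients
\[
A=(1+b)I,\qquad B=\nabla b+b\,\frac{\Delta u}{|\nabla u|^2}\,\nabla u .
\]
We have $Pu=P_0u=-F_2(u)$, and \eqref{err} gives $(P+\kappa)w=F(u)$. Therefore $u_2=u$ and $u_1=u+w$ solve \eqref{IBVP} for the same operator $P$, with the nonlinearities $F_2$ and $F_1$ respectively. They coincide on $\{u\leq s_-\}$, which contains $(\overline\Omega\setminus\mathcal O)\times[0,T]$. Hence \eqref{same} holds, although $F_1\not\equiv F_2$ on $[0,R]$.
\end{proof}

\end{document}
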